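# Estimating the Edit Distance to a Hereditary Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hereditary graph classes $\mathcal P$ for which the edit distance from an $n$-vertex graph to $\mathcal P$ can be efficiently estimated with truly subquadratic additive error. Let $\mathcal P$ be infinite and not the class of all graphs. Call it *rich* if, up to complementation, it contains all complete bipartite graphs, or contains all complete split graphs but not all split graphs. If $\mathcal P$ is rich, then for every $\beta>0$, achieving error $n^{2-\beta}$ is NP-hard under randomized reductions. Otherwise, error $n^{2-\beta}$ is achievable in polynomial time for some $\beta>0$. Alon, Shapira, and Sudakov proved such a dichotomy for monotone classes and left the hereditary case open, and Alon and Stav treated several families of hereditary classes. Our proof builds, for every rich class, a reduction from Max Cut that is robust in the sense of Bonnet: its answers survive $n^{2-\beta}$ edge edits.

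## 1 Introduction

A graph that lacks a property may miss it narrowly or by a wide margin. The usual way to tell is to count the edges that must be added or removed to obtain the property. The complexity of this task has mostly been studied one property at a time, with gadgets designed for each. In this paper we show that, for hereditary properties, the gadgets exist for general reasons.

**Editing.** A class of graphs is *hereditary* if it is closed under isomorphism and vertex deletion, and *monotone* if it is also closed under edge deletion. It is *nontrivial* if it has arbitrarily large members and is not the class of all graphs. For graphs $G,H$ on the same vertex set, let $\mathrm{dist}(G,H):=|E(G)\triangle E(H)|$. Let $\mathrm{dist}(G,\mathcal P)$ be its minimum over $H\in\mathcal P$.

> **$\mathcal P$-Editing**
> **Input:** An $n$-vertex graph $G$ and an integer $k\ge 0$.
> **Output:** Whether $\mathrm{dist}(G,\mathcal P)\le k$.

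For every hereditary $\mathcal P$ and fixed $\varepsilon>0$, the distance can be estimated within $\varepsilon n^2$ in polynomial time [2, 4]. We ask when the exponent 2 can be lowered.

**Robust reductions.** Bonnet [8] introduced the problem $\mathrm{Sidestep}(\Pi,\mathrm{dist},d)$, in which one may move to any instance at distance at most $d(n)$ from the input and must then solve $\Pi$ exactly. His lower bounds come from *robust reductions*, whose outputs keep their answer under $d(n)$ edits. For Dominating Set, he blows up every vertex, so that each resulting set retains a representative that the edits do not touch.

Since one edit changes $\mathrm{dist}(G,\mathcal P)$ by at most one, a robust reduction is what our question calls for. We also blow up a gadget and recover it from representatives. With a nearly quadratic number of edits every vertex may be touched, so we pick the representatives at random. The main work is to find a gadget when almost nothing is known about $\mathcal P$.

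### 1.1 Related work

**Exact modification problems.** Lewis and Yannakakis [15] showed that vertex deletion is NP-hard for every nontrivial hereditary class. Yannakakis [18] asked for comparably general results about edges. Many individual classes have been treated since; see [9, 10, 16]. Editing to the graphs with no induced $H$ is NP-hard whenever $H$ has at least three vertices [5]. Any general statement needs exceptions, because editing to split graphs takes polynomial time [14].

**Additive approximation.** The closest work is that of Alon, Shapira, and Sudakov [2]. For a nontrivial monotone class, they showed that error $n^{2-\beta}$ is NP-hard to achieve for every $\beta>0$ if the class contains all bipartite graphs, and is achievable for some $\beta>0$ otherwise. They left the hereditary case open. Alon and Stav [4] obtained the same hardness for several families of hereditary classes. As far as we know, there was no classification.

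**Tools.** Our trigraphs with loops are the types, or colored regularity graphs, of [3, 7]. We use hypergraph containers [6, 17], which Saxton and Thomason already applied to forbidden induced subgraphs. Section 4.2 borrows the construction of existentially closed structures from model theory. Encoding Max Cut as a bilinear problem is standard; see [1].

### 1.2 Our results

A graph is *split* if its vertex set can be partitioned into a clique and an independent set. It is *complete split* if the two parts can be chosen fully adjacent. A nontrivial hereditary class $\mathcal P$ is *rich* if at least one of the following holds.

- **(a)** $\mathcal P$ contains all complete bipartite graphs, or all their complements.
- **(b)** $\mathcal P$ contains all complete split graphs, or all their complements, and $\mathcal P$ does not contain all split graphs.

**Theorem 1.** *Let $\mathcal P$ be rich. For every $\beta>0$, estimating $\mathrm{dist}(G,\mathcal P)$ within additive error $n^{2-\beta}$ is NP-hard under randomized polynomial-time reductions. In particular, it cannot be done in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

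**Theorem 2.** *Let $\mathcal P$ be a nontrivial hereditary class that is not rich. For some $\beta>0$, $\mathrm{dist}(G,\mathcal P)$ can be estimated within additive error $n^{2-\beta}$ in deterministic polynomial time.*

The class may have infinitely many minimal forbidden induced subgraphs, and need not be decidable. For monotone classes, richness is the criterion of [2]. Unlike the reduction in [2], ours uses randomness. Table 1 gives some examples.

| Class | Error $n^{2-\beta}$ | Reason |
|---|---|---|
| no induced $H$, for any $H$ on at least 3 vertices | hard for all $\beta$ | (a) |
| perfect, chordal, weakly chordal, interval, permutation, circle, string, unit disk | hard for all $\beta$ | (a) |
| threshold | hard for all $\beta$ | (b) |
| split, pseudo-split | easy for some $\beta$ | close to split |
| planar, bounded degeneracy, and their complements | easy for some $\beta$ | close to edgeless or complete |

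*Table 1: Some instances of the dichotomy.*

The same line separates the editing problems that can be sidestepped at a truly subquadratic radius from those that cannot.

**Corollary 3.** *Let $\mathcal P$ be a nontrivial hereditary class. If $\mathcal P$ is rich, then $\mathrm{Sidestep}(\mathcal P\text{-Editing},\mathrm{dist},n^{2-\beta})$ is NP-hard under randomized reductions for every $\beta>0$. Otherwise, it is solvable in polynomial time for some $\beta>0$.*

Section 3 proves Theorem 2. Section 4 proves Theorem 1 in three steps. We first give a robust reduction from an abstract gadget. In such a gadget, heavy vertices leave each light vertex a choice between two states, and the states control the adjacencies between light vertices. We then extract a gadget from any *zone*, which is a part of the class where arbitrary bipartite graphs cannot occur. Finally, we show that every rich class has a gadget or a zone.

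### 1.3 Open questions

Our reduction samples a graph that is uncorrelated with each of exponentially many containers.

**Question 1.** Does Theorem 1 hold under deterministic reductions?

We also rely on edges being both added and removed.

**Question 2.** What is the dichotomy for hereditary classes when only deletions are allowed?

## 2 Graph and trigraph notation

Throughout, $\mathcal P$ is a fixed nontrivial hereditary class, and constants may depend on it.

A *trigraph* $K$ is a finite set $V(K)$ with a *color* $K(uv)\in\{0,1,*\}$ on each pair of distinct vertices. Pairs of color $*$ are *gray*. Graphs are the trigraphs without gray pairs, color 1 denoting an edge. We write $\gamma\preceq\gamma'$ if $\gamma=\gamma'$ or $\gamma'=*$. To *lower* a trigraph is to recolor some gray pairs with 0 or 1. A *realization* is a graph obtained by lowering. For a graph $G$ and a trigraph $T$ on the same set, $\mathrm{dist}(G,T)$ is the number of non-gray pairs of $T$ on which $G$ differs from $T$.

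Given *loops* $\ell:V(K)\to\{0,1\}$, a *blow-up* of $(K,\ell)$ replaces each vertex $v$ by a set. Pairs within this set get color $\ell(v)$, and pairs between the sets of $u$ and $v$ get color $K(uv)$. The loops are *valid* if all realizations of all blow-ups lie in $\mathcal P$. A trigraph is *admissible* if it has valid loops.

Admissibility is preserved by deleting vertices and by lowering. It is also preserved by blowing up with valid loops, and the inherited loops remain valid. In particular, we can always add a *clone* of a vertex. An *extension* of $K$ is an admissible trigraph that has $K$ as an induced subtrigraph, possibly $K$ itself.

For $p\in[0,1]$, set
$$\varphi(p,0):=p,\qquad \varphi(p,1):=1-p,\qquad \varphi(p,*):=0.$$
If each pair $uv$ is an edge of $G$ with probability $p_{uv}$, then the expectation of $\mathrm{dist}(G,T)$ is $\sum_{uv}\varphi(p_{uv},T(uv))$.

We use the following consequence of [17, Corollary 3.6].

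**Theorem 4 (Saxton and Thomason).** *For every $h\ge2$ there is a constant $C$ with the following property. Consider an $h$-uniform hypergraph with $N$ vertices and average degree $d>0$, and let $0<\varepsilon,\tau<1/C$. Suppose that, for $2\le j\le h$, every $j$ vertices lie in at most $\varepsilon d\tau^{j-1}/C$ common edges. Then there is a family of at most $\exp(CN\tau\log(1/\tau)\log(1/\varepsilon))$ vertex sets, called containers, such that every independent set lies in a container, and every container spans at most an $\varepsilon$ fraction of the edges.*

The next lemma lets us pass from members of $\mathcal P$ to admissible trigraphs with polynomially small error.

**Lemma 5.** *For every $k$ there is $\delta\in(0,1)$ such that, for large $n$, there is a family $\mathcal T$ of at most $\exp(n^{2-\delta})$ trigraphs on $[n]$ with the following properties.*

1. *Every graph of $\mathcal P$ on $[n]$ is a realization of some $T\in\mathcal T$.*
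2. *For every $T\in\mathcal T$ and $j\le k$, at most $n^{j-\delta}$ sets of $j$ vertices induce an inadmissible trigraph in $T$.*

*Proof.* For every inadmissible trigraph on at most $k$ vertices and every choice of loops, pick a realization of a blow-up that lies outside $\mathcal P$. By heredity, we may use sets of one common size $t\ge3$ in all these blow-ups. Let $\mathcal F$ be the resulting finite family of graphs.

Take $F\in\mathcal F$, with $f$ vertices, and set $h:=\binom f2$. Define an $h$-uniform hypergraph on $\binom{[n]}2\times\{0,1\}$, whose edges list the colors of the pairs in a copy of $F$. Every graph of $\mathcal P$ on $[n]$ gives an independent set. The average degree is $\Theta(n^{f-2})$, and two vertices lie in $O(n^{f-3})$ common edges. Hence Theorem 4 applies with $\varepsilon:=n^{-1/2}$ and $\tau:=n^{-1/(2h)}$.

Intersect one container for each $F\in\mathcal F$ in all possible ways, and keep the intersections in which every pair retains a color. Read them as trigraphs, a pair being gray when it retains both colors. This gives a family $\mathcal T$ of size $\exp(n^{2-\Omega(1)})$ that satisfies the first item. In each $T\in\mathcal T$, and for each $F\in\mathcal F$, only an $O(n^{-1/2})$ fraction of the sets of $|V(F)|$ vertices can be realized as $F$.

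Let $K$ be inadmissible on $j\le k$ vertices. Let $\eta$ be the probability that a uniformly random map $V(K)\to[n]$ gives an induced copy of $K$ in $T$. Draw a group of $g:=4^t$ independent random vertices for each vertex of $K$. By $j$ applications of Jensen's inequality, all $g^j$ transversals give copies of $K$ with probability at least $\eta^{g^j}$.

Suppose that this happens and that the drawn vertices are distinct. By Ramsey's theorem, each group has $t$ vertices that can be realized as a clique or as an independent set. Thus some of the drawn vertices can be realized as a member of $\mathcal F$. It follows that $\eta^{g^j}=O(n^{-1/2})$, which yields the second item. ∎

## 3 Classes that are not rich

**Lemma 6.** *If $\mathcal P$ is not rich, there are $\beta>0$ and $\mathcal P_0\subseteq\mathcal P$ with the following properties. A graph of $\mathcal P_0$ closest to a given graph can be found in polynomial time, and $\mathrm{dist}(H,\mathcal P_0)\le n^{2-\beta}$ for every $n$-vertex $H\in\mathcal P$ with $n$ large.*

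*Proof.* Since (a) fails, two vertices of an admissible graph with the same valid loop $\alpha$ form a pair of color $\alpha$. So every admissible graph is split. Let $H\in\mathcal P$ have $n$ vertices. By Lemma 5 with $k=5$, and by lowering, $H$ has at most $n^{j-\delta}$ inadmissible sets of each size $j\le5$.

First suppose that $\mathcal P$ misses some split graph. Since (b) fails, valid loops are always constant, so every admissible graph is complete or edgeless. Let $H$ have $e$ edges and $\bar e$ non-edges. An edge and a non-edge always lie in a common inadmissible set of four vertices, so $e\bar e=O(n^{4-\delta})$. Hence $\min(e,\bar e)=O(n^{2-\delta})$.

Put the complete graphs in $\mathcal P_0$ if they all belong to $\mathcal P$, and do the same for the edgeless graphs. This suffices by Turán's theorem: if $\mathcal P$ misses a complete graph then $\bar e=\Omega(n^2)$, and symmetrically for $e$.

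Now suppose that $\mathcal P$ contains all split graphs, and let $\mathcal P_0$ consist of those. A closest split graph can be found in polynomial time [14]. Set $s:=\lfloor n^{\delta/6}\rfloor$ and $\varepsilon:=n^{-\delta/18}$. Minimal non-split graphs have at most five vertices [11]. So a random set of $s$ vertices induces a split subgraph of $H$ with probability $1-O(s^5n^{-\delta})=1-o(1)$.

Define a graph on $V(H)\times\{0,1\}$ by joining $(u,\alpha)$ to $(v,\alpha)$ whenever $H(uv)=1-\alpha$. It has $\binom n2$ edges, and split partitions of induced subgraphs of $H$ give independent sets. Apply Theorem 4 with $h=2$ and $\tau=\Theta(1/(\varepsilon n))$. We get $\exp(O(\varepsilon^{-1}\log^2n))$ containers.

Say that a container *misses* $v$ if it contains neither $(v,0)$ nor $(v,1)$. If every container missed at least $\varepsilon n$ vertices, the random set would be split with probability at most $\exp(O(\varepsilon^{-1}\log^2n)-\varepsilon s)=o(1)$. So some container misses fewer. Partition $V(H)$ according to this container, placing missed vertices arbitrarily. At most $2\varepsilon n^2$ edits turn this into a split partition. ∎

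*Proof of Theorem 2.* By Lemma 6 and the triangle inequality,
$$\mathrm{dist}(G,\mathcal P_0)-n^{2-\beta}\le\mathrm{dist}(G,\mathcal P)\le\mathrm{dist}(G,\mathcal P_0)$$
for large $n$. The finitely many remaining inputs are handled by a table. ∎

## 4 Rich classes

A *frame* is an admissible trigraph $K$ whose vertices, called *anchors*, have positive rational weights $w_a$. The *pattern* of a vertex outside $K$ is the vector $z\in\{0,1,*\}^{V(K)}$ of its colors to the anchors. A pattern is *feasible* if it occurs in an extension of $K$.

A *field* is a rational vector $p\in[0,1]^{V(K)}$. It gives a pattern $z$ the *cost* $\sum_a w_a\varphi(p_a,z_a)$. The feasible patterns of minimum cost are *$p$-optimal*, and so are the vertices outside $K$ that have such a pattern.

### 4.1 A robust reduction from a gadget

A *gadget* consists of the following data:

- a frame $K$ with one or two fields;
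- an extension $K^+$ with valid loops $\ell$, which adds two optimal vertices for each field, called the *states* of that field;
- for each field, a rule that assigns one of its two states to every optimal pattern.

For states $s,t$, let $c(s,t):=K^+(st)$ if $s\ne t$, and let $c(s,s):=\ell(s)$. We use two kinds of gadgets.

A *cut gadget* has one field, with states $s_0,s_1$. They satisfy $c(s_0,s_1)=*$ and $c(s_0,s_0)=c(s_1,s_1)=:\alpha$. In every extension of $K$, two optimal vertices with the same state form a pair of color $\alpha$.

A *bilinear gadget* has fields $p^X,p^Y$, with states $x_0,x_1$ and $y_0,y_1$, respectively. In every extension of $K$, two vertices that are each optimal for one of the fields form a non-gray pair. Its color is $c(x_i,y_j)$ if their states are $x_i$ and $y_j$. Finally,
$$\Delta:=c(x_0,y_0)-c(x_0,y_1)-c(x_1,y_0)+c(x_1,y_1)\ne0 .$$
We call such an alternating sum a *mixed difference*.

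A gadget is a finite object depending only on $\mathcal P$, so it can be built into the reduction.

**Lemma 7.** *If $\mathcal P$ has a cut gadget or a bilinear gadget, then the conclusion of Theorem 1 holds for $\mathcal P$.*

*Proof.* We reduce from the NP-hard problem of computing the size $\mathrm{mc}(\Gamma)$ of a maximum cut of a graph $\Gamma$ on $[m]$ [13]. We may assume that $m$ is large.

Scale the weights to integers, and let $W$ be their sum. Choose $\eta>0$ such that, for each field, every feasible pattern that is not optimal exceeds the optimal cost by at least $\eta$. Fix an integer $\Lambda\ge\max(4W+4,2/\eta)$. Let $q$ be a large power of $m$, specified below, and set $N:=\Lambda mq$.

**Construction of $G$.** Replace each anchor $a$ by a set $V_a$ of size $w_aN$. For each field, add $m$ sets of size $q$. We call them $X_1,\dots,X_m$ for the first field, and $Y_1,\dots,Y_m$ for the second one if it exists. Let $U$ be the union of these sets. The total number of vertices is $n=WN+|U|=\Theta(mq)$.

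Each pair $uv$ becomes an edge independently, with the following probability $p_{uv}$.

- Within $V_a$, it is $\ell(a)$.
- Between $V_a$ and $V_b$, it is $K(ab)$ if this color is not gray, and $1/2$ otherwise.
- Between $V_a$ and $u\in U$, it is the value at $a$ of the field of $u$.
- Within $U$, for a cut gadget, it is $1-\alpha$ between $X_i$ and $X_j$ when $ij\in E(\Gamma)$, and $\alpha$ elsewhere.
- Within $U$, for a bilinear gadget, it is $\frac12+\frac{L_{ij}}{2m\Delta}$ between $X_i$ and $Y_j$, and $1/2$ elsewhere. Here $L$ is the Laplacian matrix of $\Gamma$.

For a trigraph $T$ on $V(G)$, set $\Phi(T):=\sum_{uv}\varphi(p_{uv},T(uv))$.

**Correctness.** Let $\sigma$ assign to each $u\in U$ a state of its field, and define
$$E(\sigma):=\sum_{\{u,v\}\subseteq U}\varphi\bigl(p_{uv},c(\sigma_u,\sigma_v)\bigr).$$
Let $E^*$ be the minimum of $E(\sigma)$. Let $E_0:=N\sum_{u\in U}\mathrm{opt}_u$, where $\mathrm{opt}_u\le W$ is the optimal cost for the field of $u$.

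**Claim 8.** *For a cut gadget, $E^*=q^2(|E(\Gamma)|-\mathrm{mc}(\Gamma))$. For a bilinear gadget, $E^*=\frac12\binom{|U|}2-\frac{q^2}{m}\mathrm{mc}(\Gamma)$.*

*Proof.* Let $\xi_i$ and $\zeta_j$ be the fractions of $X_i$ and $Y_j$ whose state has index 1. For a cut gadget,
$$E(\sigma)=q^2\sum_{ij\in E(\Gamma)}\bigl(\xi_i\xi_j+(1-\xi_i)(1-\xi_j)\bigr).$$
This is multilinear, so its minimum is attained on $\{0,1\}^m$, where the sum counts uncut edges.

For a bilinear gadget, we use that $\varphi(\frac12+\theta,\gamma)=\frac12+\theta-2\theta\gamma$ for $\gamma\in\{0,1\}$. The average color between $X_i$ and $Y_j$ is $\Delta\xi_i\zeta_j$ plus a fixed affine function of $(\xi_i,\zeta_j)$. The rows and columns of $L$ sum to zero, so
$$E(\sigma)=\frac12\binom{|U|}2-\frac{q^2}{m}\,\xi^{\mathsf T}L\zeta .$$
As $L$ is positive semidefinite, $\xi^{\mathsf T}L\zeta\le\max(\xi^{\mathsf T}L\xi,\zeta^{\mathsf T}L\zeta)$. By convexity this is at most $\mathrm{mc}(\Gamma)$. Equality holds when $\xi=\zeta$ is the indicator of one side of a maximum cut. ◇

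Take $\delta$ and $\mathcal T$ from Lemma 5 with $k:=|V(K)|+2$.

**Claim 9.** *Every $T\in\mathcal T$ satisfies $\Phi(T)\ge E_0+E^*-O(n^{2-\delta})$.*

*Proof.* Pick representatives $v_a\in V_a$ uniformly and independently, and set
$$f:=N^2\sum_{\{a,b\}}w_aw_b\,\varphi(p_{v_av_b},T(v_av_b))+N\sum_{u\in U}\sum_a w_a\,\varphi(p_{uv_a},T(uv_a))+\sum_{\{u,v\}\subseteq U}\varphi(p_{uv},T(uv)).$$
The expectation of $f$ is at most $\Phi(T)$.

Call a vertex or a pair of $U$ *bad* if, together with the representatives, it induces an inadmissible trigraph in $T$. Let $g$ be $n$ times the number of bad vertices, plus the number of bad pairs. Every $V_a$ has size $\Omega(n)$, so the expectation of $g$ is $O(n^{2-\delta})$. It is thus enough to show that $f+g\ge E_0+E^*$ for every choice of representatives.

If $K(ab)\not\preceq T(v_av_b)$ for some $a,b$, then
$$f\ge N^2/2\ge(2\Lambda W+2)m^2q^2\ge E_0+E^*.$$
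Otherwise, the representatives induce $K$ after lowering. Every vertex of $U$ that is not bad then has a feasible pattern.

Call $u\in U$ *regular* if it is not bad and its pattern is optimal for its field. Let $\sigma_u$ be the state of its pattern if $u$ is regular, and either state of its field otherwise. A regular vertex contributes $N\,\mathrm{opt}_u$ to the second sum of $f$. Any other vertex contributes at least $N\,\mathrm{opt}_u+|U|$, either to that sum or to $g$.

These surpluses pay for the terms of $E(\sigma)$ with an irregular endpoint. The count of bad pairs in $g$ pays for the terms of bad pairs. Every remaining pair $uv$ consists of two optimal vertices in an extension of $K$. By the definition of either gadget, it satisfies
$$\varphi(p_{uv},T(uv))\ge\varphi(p_{uv},c(\sigma_u,\sigma_v)).$$
Hence $f+g\ge E_0+E(\sigma)\ge E_0+E^*$. ◇

Conversely, blow up $K^+$ according to an assignment $\sigma$ attaining $E^*$. This gives a trigraph $T^*$ on $V(G)$ with $\Phi(T^*)=E_0+E^*$, all of whose realizations are in $\mathcal P$.

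By Hoeffding's inequality, a fixed trigraph $T$ satisfies $|\mathrm{dist}(G,T)-\Phi(T)|\le n^{2-\delta/3}$, except with probability at most $2\exp(-n^{2-2\delta/3})$. With probability $1-o(1)$, this holds for all $T\in\mathcal T\cup\{T^*\}$ at once. Moreover,
$$\min_{T\in\mathcal T}\mathrm{dist}(G,T)\le\mathrm{dist}(G,\mathcal P)\le\mathrm{dist}(G,T^*).$$
So, with probability $1-o(1)$,
$$\mathrm{dist}(G,\mathcal P)=E_0+E^*\pm O(n^{2-\delta/3}).$$

Choose $q$ to be a fixed power of $m$ so large that $n^{2-\beta}+n^{2-\delta/3}=o(q^2/m)$. The number $E_0$ is known. By Claim 8, an estimate of $\mathrm{dist}(G,\mathcal P)$ within $n^{2-\beta}$ then determines the integer $\mathrm{mc}(\Gamma)$ by rounding. ∎

### 4.2 From a zone to a gadget

A *zone* is a possibly empty frame $R$ with two fields $p^X,p^Y$ such that:

- **(Z1)** in every extension of $R$, two vertices that are each optimal for one of the fields form a non-gray pair;
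- **(Z2)** some extension of $R$ has four distinct vertices, $p^X$-optimal $x_0,x_1$ and $p^Y$-optimal $y_0,y_1$, such that the colors of the pairs $x_iy_j$ have nonzero mixed difference.

Unlike a bilinear gadget, a zone may leave much freedom in the adjacencies between optimal vertices. We remove this freedom by adding anchors.

**Lemma 10.** *If $\mathcal P$ has a zone, then it has a bilinear gadget.*

*Proof.* We consider graphs in which each vertex has a *side*, $X$ or $Y$. Such a graph $F$ is *good* if some extension of $R$ induces $F$ outside $R$, with every vertex of $F$ optimal for the field of its side. Induced subgraphs of good graphs are good. Every vertex of a good graph can be cloned so that the result is good.

**Claim 11.** *Some square 0/1 matrix $Q$ never occurs as the adjacency matrix between two disjoint ordered vertex sets of a good graph.*

*Proof.* Suppose that every matrix occurs. Fix a $t\times t$ matrix $Q$. For large $s$, there is an $s\times s$ matrix $Q'$ with the following property: given $\lfloor s/2t\rfloor$ disjoint ordered $t$-sets of rows, and as many of columns, some row set and some column set induce $Q$. Indeed, a random matrix fails with probability at most
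$$s^s\,(1-2^{-t^2})^{\lfloor s/2t\rfloor^2}<1 .$$

Take a good graph containing $Q'$, and an extension of $R$ witnessing that it is good. By Ramsey's theorem, any $s/2$ of its vertices include $t$ that have the same pattern on $R$ and form a clique or an independent set. Pick such $t$-sets greedily among the rows and among the columns. We obtain an extension of $R$ by two such sets, with $Q$ between them.

Do this for a sequence of matrices $Q_1,Q_2,\dots$, where $Q_h$ contains all $h\times h$ matrices as submatrices. Infinitely many of the resulting extensions agree on the two patterns, on the colors inside the two sets, and on the restriction of their valid loops to $R$.

Add to $R$ two vertices with these patterns, make their pair gray, and give them the two inside colors as loops. Each realization of a blow-up of this trigraph is an induced subgraph of a realization of a blow-up of one of those extensions. The trigraph is therefore admissible, which contradicts (Z1). ◇

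**One graph that exhibits all possibilities.** The *type* over $B$ of an ordered pair of vertices outside $B$ records their sides, their neighborhoods in $B$, and whether they are equal, adjacent, or distinct and non-adjacent.

Let $B_0$ be the good graph on the four vertices of (Z2). Given $B_i$, let $B_{i+1}$ be a good graph that induces $B_i$ and realizes as many types over $B_i$ as possible. There are finitely many types, so the maximum exists. Thus:

> **(S)** If a good graph induces $B_{i+1}$, every type over $B_i$ that it realizes is already realized in $B_{i+1}$.

Let $M$ be the union of the graphs $B_i$. Its finite induced subgraphs are good.

For finite $A\subseteq V(M)$, partition $V(M)\setminus A$ according to the side and the neighborhood in $A$. The parts are the *cells over $A$*. Every cell is infinite. Indeed, take a vertex $v$ in it, and any $i$ with $A\cup\{v\}\subseteq V(B_i)$. Cloning $v$ in $B_{i+1}$ and applying (S) shows that the cell meets $V(B_{i+1})\setminus V(B_i)$. Consequently, a cell over $A$ contains a cell over any given finite superset of $A$.

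An $X$-cell and a $Y$-cell, possibly over different sets, are *homogeneous* if all pairs between them have the same color.

**Claim 12.** *Let $C$ be an $X$-cell and $D$ a $Y$-cell, with a pair of color $\gamma$ between them. There are cells $C'\subseteq C$ and $D'\subseteq D$ that are homogeneous with color $\gamma$.*

*Proof.* Let $Q$ be the matrix of Claim 11, of size $t\times t$. Let $u\in C$ and $v\in D$ form a pair of color $\gamma$. As cells are infinite, there are distinct $u_1,\dots,u_t\in C$ with color $\gamma$ to $v$. For the same reason, there are distinct $v_1,\dots,v_t\in D$ with color $\gamma$ to every $u_i$.

Now consider all choices of distinct $u_i\in C$ and $v_j\in D$ such that $M(u_iv_j)\in\{\gamma,Q_{ij}\}$ for all $i,j$. Take one that agrees with $Q$ in the most entries. By Claim 11, some entry $(i,j)$ disagrees, so $M(u_iv_j)=\gamma\ne Q_{ij}$.

Add the other $2t-2$ chosen vertices to the sets defining $C$ and $D$. Let $C'\ni u_i$ and $D'\ni v_j$ be the resulting cells. A pair of color $1-\gamma$ between them could replace $u_i,v_j$ and increase the agreement with $Q$. So no such pair exists. ◇

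**Four homogeneous pairs.** Start with the four vertices $x_0,x_1,y_0,y_1$ of $B_0$, and their cells $C_0,C_1,D_0,D_1$ over the empty set. Do the following for each $(i,j)\in\{0,1\}^2$ in turn.

1. Shrink $C_i$ around $x_i$ by adding $y_{1-j}$ to its defining set. Shrink $D_j$ around $y_j$ by adding $x_{1-i}$ to its defining set.
2. Shrink both cells further by Claim 12, with $\gamma:=M(x_iy_j)$.
3. Replace $x_i$ and $y_j$ by any vertices of the new cells.

None of the four colors $M(x_iy_j)$ ever changes. In the end, all four pairs $(C_i,D_j)$ are homogeneous, and their colors have nonzero mixed difference.

**Connecting the cells by ties.** Identify each cell over $A$ with its neighborhood vector in $\{0,1\}^A$. Two distinct cells of the same side are *tied* if some rational linear form is minimized, among the cells over $A$ of that side, exactly at these two.

The vectors of one side are all vertices of their convex hull, so each edge of this polytope gives a tie. The graph of a polytope is connected. Choose $A$ containing the defining sets of $C_0,C_1,D_0,D_1$. We get a sequence of cells $C^0,\dots,C^g$ over $A$, with $C^0\subseteq C_0$ and $C^g\subseteq C_1$, in which consecutive cells are tied. We get a sequence $D^0,\dots,D^h$ in the same way.

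**Claim 13.** *Let $A'\supseteq A$ be finite, and let $C'\subseteq C^i$ be a cell over $A'$. Each cell of the sequence can be replaced by a subcell over $A'$ so that $C^i$ becomes $C'$ and consecutive cells remain tied. The same holds on side $Y$.*

*Proof.* List $A'\setminus A$ as $a_1,a_2,\dots$, and let $z'$ be the vector of $C'$. Define $\mu(z):=\sum_j2^j|z_{a_j}-z'_{a_j}|$. On 0/1 vectors this function is affine, and it distinguishes all restrictions to $A'\setminus A$. Replace each cell by its unique subcell over $A'$ that minimizes $\mu$. Then $C^i$ becomes $C'$.

Let $\lambda$ witness the tie of two consecutive old cells, and let $a\in A$ be a coordinate where they differ. Choose $\kappa$ so that $\mu(z)+\kappa z_a$ has the same value on the two selected subcells. For small rational $\varepsilon>0$, the function $\lambda(z)+\varepsilon(\mu(z)+\kappa z_a)$ is minimized exactly at these subcells. ◇

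Treat each pair $(C^i,D^j)$ in turn. By Claim 12, it has homogeneous subcells, which we may take over a common set $A'\supseteq A$. Apply Claim 13 to both sequences, and rename $A'$ as $A$. Shrinking preserves homogeneity, so eventually every pair $(C^i,D^j)$ is homogeneous, with some color $c_{ij}$. By telescoping,
$$\sum_{i<g}\sum_{j<h}\bigl(c_{ij}-c_{i,j+1}-c_{i+1,j}+c_{i+1,j+1}\bigr)=c_{00}-c_{0h}-c_{g0}+c_{gh}\ne0 .$$
Hence some two tied $X$-cells and two tied $Y$-cells have nonzero mixed difference. Call these four cells *selected*. Let $\lambda^X,\lambda^Y$ witness the two ties, scaled to have coefficients in $[-1,1]$.

**The gadget.** Choose $i$ with $A\subseteq V(B_i)$, and let $B:=V(B_{i+1})$. Pick new vertices $x_0,x_1,y_0,y_1$ outside $B$, one in each selected cell. Let $K^+$ be an extension of $R$ witnessing that $M[B\cup\{x_0,x_1,y_0,y_1\}]$ is good. Let $K$ be its restriction to $V(R)\cup B$.

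Keep the weights and fields on $R$. Give each $b\in B$ a rational weight $\omega>0$, where $\omega|B|$ is smaller than every positive difference between two pattern costs on $R$ under the same field. Set
$$p^X_b:=\tfrac12(1-\lambda^X_b),\qquad p^Y_b:=\tfrac12(1-\lambda^Y_b),$$
where coefficients outside $A$ are zero.

We determine the $p^X$-optimal vertices of $K$. Let $u$ be a new vertex in an extension of $K$. If its pattern on $R$ is not $p^X$-optimal, it costs more than $x_0$, by the choice of $\omega$.

Otherwise, (Z1) shows that its pattern $z$ on $B$ has no gray entry. Its cost on $B$ is then a constant plus $\omega\lambda^X(z)$. Also, $B\cup\{u\}$ induces a good graph, with $u$ on side $X$. By (S), the restriction of $z$ to $A$ is the vector of an $X$-cell.

Thus the $p^X$-optimal vertices of $K$ are exactly those that are $p^X$-optimal on $R$ and agree on $A$ with $x_0$ or $x_1$. This defines their state. The same holds for $Y$.

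By (Z1), optimal vertices never form a gray pair. If $u$ and $v$ have states $x_i$ and $y_j$, then $B\cup\{u,v\}$ induces a good graph. By (S), the color of $uv$ occurs in $M$ between the corresponding selected cells, so it equals $K^+(x_iy_j)$. We have a bilinear gadget. ∎

### 4.3 Finding a zone or a cut gadget

**Lemma 14.** *Every rich class has a zone or a cut gadget.*

*Proof.* Given valid loops $\ell$, call a non-gray pair $uv$ *mixed* if $\ell(u)$, $\ell(v)$, and the color $\gamma$ of $uv$ are not all equal. When $p^X=p^Y$, a mixed pair of optimal vertices gives (Z2). Indeed, let $x_0,y_0$ be clones of $u$, and $x_1,y_1$ be clones of $v$. The mixed difference is $\ell(u)-2\gamma+\ell(v)\ne0$. Below, the two fields are equal unless we say otherwise.

A *gray clique* is a set of vertices whose pairs are all gray. Let $r\ge1$ be the largest size of an admissible gray clique. It is finite because $\mathcal P$ misses some graph.

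**Case 1: some trigraph with valid loops has a gray clique $R$ of size $r-1$, and a mixed pair outside $R$ whose two vertices are gray to all of $R$.**

Give $R$ unit weights and the constant field $1/2$. The only optimal pattern is entirely gray. The maximality of $r$ gives (Z1), and the mixed pair gives (Z2).

A rich class has an admissible mixed pair, so Case 1 covers $r=1$, with $R$ empty. From now on we assume that Case 1 fails. Thus $r\ge2$ and the following holds.

> **(H)** In a trigraph with valid loops $\ell$, if $u$ and $v$ are gray to all of a gray clique of size $r-1$, then $\ell(u)$, $\ell(v)$, and the color of $uv$ are equal.

**Case 2: some gray clique $K$ of size $r$ has valid loops with the same value $\alpha$ at two vertices $a,b$.**

Use unit weights. Let the field be $1/2$ outside $\{a,b\}$, and choose $p_a=p_b$ so that $\varphi(p_a,\alpha)=1/4$. The entirely gray pattern is infeasible. The patterns of a clone of $a$ and of a clone of $b$ cost $1/4$. All remaining patterns cost at least $1/2$.

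Take these two clones as states. They form a gray pair and have loops $\alpha$. If $u,v$ both have the first pattern, then $u,v,a$ are gray to all of $K-a$. By (H), the pair $uv$ has the same color as $ua$, namely $\alpha$. The second pattern is symmetric, so this is a cut gadget.

**Case 3: neither of the above.**

Then $r=2$, and the ends of a gray pair always have different valid loops. So $\mathcal P$ contains all split graphs, and it is rich because of (a). Hence a graph $K_0$, which is the 4-cycle or its complement, is admissible. As $K_0$ is not split, any loops on $K_0$ give two vertices with the same loop $\alpha$ whose pair has color $1-\alpha$.

Call a vertex of an admissible trigraph *immune* if it belongs to no gray pair in any extension of that trigraph.

*Case 3a: no extension of $K_0$ has a gray pair.* Take $R:=K_0$, with unit weights and the field $1/2$. Every feasible pattern is optimal, and (Z1) holds. Cloning a mixed pair of $K_0$ gives (Z2).

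*Case 3b: some admissible $K$ has both a gray pair and an immune vertex $v$.* Fix valid loops $\ell$, and let $\alpha:=\ell(v)$. Name the gray pair $ab$ so that $\ell(a)=1-\alpha$. Obtain $R$ from $K$ by adding clones $a'$ of $a$ and $v'$ of $v$.

In an extension of $R$, call a vertex $u\notin V(K)$ *$v$-like* if its color to each $d\in V(K)\setminus\{v\}$ is $K(vd)$ or gray. Such a vertex is in no gray pair. Otherwise, clone its gray partner, delete $v$, and lower the pairs between $u$ and $K-v$ to match those of $v$. This gives an extension of a copy of $K$ in which the copy of $v$ is in a gray pair, contradicting immunity. In particular, neither $v$ nor $v'$ is ever in a gray pair.

Give weight 1 to all anchors except $b$. Let the field be $1/2$ on $v,v'$, and $R(vd)$ on every anchor $d\notin\{b,v,v'\}$. Every feasible pattern pays exactly 1 on $\{v,v'\}$, and we ignore this amount.

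Let $\kappa$ be the least cost, outside $\{b,v,v'\}$, of a feasible pattern that is gray at $b$. Such a pattern exists, by cloning $a$. Moreover $\kappa>0$, because a pattern of cost zero would be $v$-like. Give $b$ weight $4\kappa$, and choose $p_b$ so that $\varphi(p_b,R(vb))=1/4$.

The optimal cost is $\kappa$. Every optimal vertex is $v$-like or gray to $b$. Two vertices gray to $b$ cannot form a gray pair, as $r=2$. This proves (Z1).

Extend $R$ by an optimal vertex $u$ gray to $b$, and take valid loops $\ell'$ of this extension. Applying (H) to $u,a,a'$ gives $\ell'(u)=R(aa')=1-\alpha$. Add clones $\tilde v,\tilde v'$ of $v,v'$. They are optimal, and their pair has color $\alpha$. Either this pair is mixed, or $\ell'(\tilde v)=\alpha$ and the pair $u\tilde v$ is mixed. This proves (Z2).

*Case 3c: neither 3a nor 3b holds.* Take an extension of $K_0$ with a gray pair. Neither it nor any further extension has an immune vertex. So we can extend it until each vertex of $K_0$ has a gray partner.

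Fix valid loops. Choose $u_0,u_1\in V(K_0)$ with the same loop $\alpha$, whose pair has color $1-\alpha$. Let $a_i$ be a gray partner of $u_i$. By (H), the pair $u_ia_{1-i}$ is not gray, and so $a_0\ne a_1$. Let $R$ consist of $a_0,a_1,u_0,u_1$ and clones $u_0',u_1'$. Give $a_0,a_1$ weight 5. Give the other four anchors weight 1 and field value $1/2$.

In an extension of $R$, call a vertex *attached* if it is gray to $a_0$ or $a_1$. The pair $u_iu_i'$ has color $\alpha$, so (H) forces every valid loop of an attached vertex to be $\alpha$. Hence two attached vertices never form a gray pair. In particular, a new attached vertex pays exactly 2 on the four light anchors. To obtain (Z1), it suffices to make all optimal vertices attached.

Suppose first that no feasible pattern is gray at both $a_0$ and $a_1$. Use field value $1/2$ on both. Attached vertices cost $9/2$, and all others cost at least 5. So the optimal vertices are exactly the attached ones. Clones of $u_0,u_1$ form a mixed pair of optimal vertices, which gives (Z2).

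Suppose instead that $R$ can be extended by a vertex $h$ gray to both $a_0$ and $a_1$. On $(a_0,a_1)$, set
$$p^X:=\bigl(\tfrac12,\,R(u_0a_1)\bigr),\qquad p^Y:=\bigl(R(u_1a_0),\,\tfrac12\bigr).$$
Under $p^X$, a vertex not gray to $a_0$ costs at least $5/2$, and an attached vertex costs at least 2. Clones of $u_0$ and of $h$ cost exactly 2. So these clones are optimal, and all optimal vertices are attached. The field $p^Y$ is symmetric, and (Z1) follows.

Let $x_0,y_0$ be clones of $u_0,u_1$, respectively, and let $x_1,y_1$ be clones of $h$. The pair $x_0y_0$ has color $1-\alpha$. By (H), the other three pairs $x_iy_j$ have color $\alpha$. This proves (Z2). ∎

Theorem 1 follows from Lemmas 14, 10, and 7.

*Proof of Corollary 3.* Let $\mathcal P$ be rich. Run a sidestepping algorithm of radius $d$ on $(G,k)$ for all $0\le k\le\binom n2$; only the graph may be changed. A positive answer implies $\mathrm{dist}(G,\mathcal P)\le k+d$. A negative answer implies $\mathrm{dist}(G,\mathcal P)>k-d$. So the least $k$ with a positive answer is within $d+1$ of $\mathrm{dist}(G,\mathcal P)$, and Theorem 1 applies.

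If $\mathcal P$ is not rich, take $\mathcal P_0$ and $\beta$ from Lemma 6, and compute $D:=\mathrm{dist}(G,\mathcal P_0)$. If $k<D-n^{2-\beta}$, then $(G,k)$ itself is a negative instance. Otherwise, perform $\max(0,D-k)\le n^{2-\beta}$ of the edits leading to a closest graph of $\mathcal P_0$. The resulting instance is positive. ∎
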